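# Runge pairs for operators with one characteristic direction, without P-convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmes proved a Runge theorem for constant coefficient operators with a single characteristic direction, for pairs of P-convex open sets. We remove P-convexity. For semi-elliptic operators we characterize the Runge pairs among all pairs of open sets. For the heat operator this proves the theorem stated by Diaz in 1980, whose proof has a gap, and answers a question of Gauthier and Tarkhanov. For the Schrödinger operator the same characterization holds for regular open sets, and we show that it fails for arbitrary ones. We also construct null solutions supported in thin slabs whenever every irreducible factor of the principal part vanishes at the normal. This makes the Runge condition necessary for a larger class of operators than was known.

## 1. Introduction

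Let $d=n+1\ge2$. Write points of $\mathbb R^d$ as $(t,x)$ and dual variables as $\zeta=(\tau,\xi)$. Put $N=(1,0,\dots,0)$ and $H_c=\{t=c\}$. Let $P$ be a polynomial of degree $m\ge1$ with principal part $P_m$, and let $D=-i\partial$. The operator $P(D)$ has a single characteristic direction if
$$\{\zeta\in\mathbb R^d:P_m(\zeta)=0\}=\mathbb RN.\tag{Ch}$$

For $X$ open, $\mathscr E_P(X)$ and $\mathscr D'_P(X)$ denote the kernels of $P(D)$ in $C^\infty(X)$ and in $\mathscr D'(X)$, the latter with the strong topology. A pair of open sets $X_1\subset X_2$ is *$\mathscr E$-Runge* if the restrictions of $\mathscr E_P(X_2)$ are dense in $\mathscr E_P(X_1)$. The term *$\mathscr D'$-Runge* is defined likewise. With $F_j=\mathbb R^d\setminus X_j$, the relevant geometric condition is:

**(S)** For no $c\in\mathbb R$ does $F_1\cap H_c$ have a compact connected component contained in $X_2$.

An open set $X$ is *P-convex* (for supports) if and only if $P(D)$ is surjective on $C^\infty(X)$. Under (Ch) this is restrictive: for example, spherical shells are not P-convex.

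### Previous results

**Heat equation.** Jones [7] proved that (S) characterizes Runge pairs when $X_2=\mathbb R^d$. Diaz [3] stated this for all pairs. Gauthier and Tarkhanov [4, §5] found a gap in his proof of sufficiency. They left open even the case where $X_1$ is the plane minus $\{0\}\times[-1,1]$ and $X_2$ is the punctured plane. Shlapunov and Vilkov [9] treat parabolic systems with variable coefficients, and avoid the gap by assuming Lipschitz time slices and Lipschitz lateral boundaries.

**Sufficiency of (S).** Kalmes [8, Theorem 1] proved that, under (Ch), condition (S) implies both Runge properties if $X_1$ and $X_2$ are P-convex. A lemma of Debrouwere and Kalmes [2] shows that only $X_2$ need be assumed P-convex.

**Necessity of (S).** This rests on null solutions supported in thin slabs. They were constructed by Kalmes [8, Theorem 5] and by Ciaś and Kalmes [1] under the degeneracy assumption
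$$P_m(\tau N+\sigma w)=c\,\sigma^m\quad\text{for some }w\in\mathbb R^d,\ c\neq0.\tag{Deg}$$
The paper [1] also treats characteristic subspaces of higher dimension, Whitney jets and systems, which we do not consider.

### New results

Call $X$ *regular* if $X=\operatorname{int}\overline X$, that is, if its complement is the closure of an open set. Call $P$ *monic* if the coefficient of the highest power of $\tau$ in $P$ is independent of $\xi$. Fix a fundamental solution $E$ of $P(D)$, and write $P^{(\alpha)}=\partial^\alpha P$. We use two conditions on $P$.

**(An)** There is $C\ge1$ with $|\xi|^{|\alpha|}|P^{(\alpha)}(\tau,\xi)|\le C|P(\tau,\xi)|$ for all $\alpha\in\mathbb N_0^d$ and all real $(\tau,\xi)$ with $|\xi|\ge C$.

**(Fac)** $P$ has a nonconstant factor $Q$ such that every irreducible factor over $\mathbb C$ of the principal part of $Q$ vanishes at $N$.

**Theorem 1.** *Assume (Ch), and let $X_1\subset X_2$ be open sets satisfying (S).*

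*(a) If $P$ satisfies (An), the pair is $\mathscr D'$-Runge. If $P$ is also hypoelliptic, the pair is $\mathscr E$-Runge. In both cases the span of $\mathscr E_P(\mathbb R^d)$ and the solutions $\partial^\alpha E(\cdot-y)$, $y\in F_2$, is already dense.*

*(b) If $X_2$ is regular, the pair is $\mathscr D'$-Runge. If $P$ is also monic, the pair is $\mathscr E$-Runge.*

*(c) If $X_2$ is P-convex, the pair is Runge in both senses.*

Parts (a) and (b) are new. Part (c) is the known result, which the proof recovers.

**Theorem 2.** *If $P$ satisfies (Fac), then for every $\delta>0$ there is a nonzero $h\in\mathscr E_P(\mathbb R^d)$ supported in $\{|t|\le\delta\}$. Condition (Ch) is not needed.*

**Theorem 3.** *(a) Assume (Fac). Every $\mathscr D'$-Runge pair satisfies (S). So does every $\mathscr E$-Runge pair, provided that $P$ is hypoelliptic, or $X_1$ is regular, or $X_1$ is P-convex.*

*(b) Let $d=2$, assume (Ch), and suppose (Fac) fails. Then the pair $\{x\ne0\}\subset\mathbb R^2$ is Runge in both senses, although it violates (S).*

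Condition (Deg) implies (Fac), because each nonconstant factor of $P_m$ then restricts to a multiple of a positive power of $\sigma$. Under (Ch), condition (Fac) holds whenever $P_m$ has no nonconstant elliptic factor, in particular whenever $P_m$ is irreducible. For example, every $P$ with principal part $\tau^2(\xi_1^2+\xi_2^2)+\xi_1^4+\xi_2^4$ satisfies (Ch) and (Fac), but not (Deg).

Now let $P$ be *semi-elliptic* of order $k$ in $t$ and order $m>k\geq 1$ in $x$. This means that
$$P=\sum_{j/k+|\beta|/m\le1}a_{j\beta}\tau^j\xi^\beta$$
and that the sum of the terms with $j/k+|\beta|/m=1$ has no real zero other than $0$. Such a $P$ is hypoelliptic [5, Theorem 11.1.11]. Its principal part is an elliptic polynomial in $\xi$ alone, so (Ch) and (Fac) hold. For large $\varrho=|\tau|^{k/m}+|\xi|$ we have $|P|\ge c\varrho^m$ and $|P^{(\alpha)}|\le C\varrho^{m-|\alpha|}$, so (An) holds too. Theorems 1 and 3 therefore give the following.

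**Corollary 4.** *The $\mathscr E$-Runge property, the $\mathscr D'$-Runge property and (S) are equivalent in each of these cases.*

1. *$P$ is semi-elliptic as above, for example the heat operator, and $X_1\subset X_2$ are arbitrary open sets.*
2. *$P$ is monic and satisfies (Ch) and (Fac), for example the Schrödinger operator, and $X_1\subset X_2$ are regular open sets.*

Section 6 shows that the extra hypotheses in Theorem 1 cannot simply be omitted.

Throughout, $L=P(-D)$ is the transpose of $P(D)$. All our conditions on $P$ pass to $P(-\,\cdot)$. A *box* is a set $J\times\omega$, where $J$ is a bounded open interval and $\omega\subset\mathbb R^n$ is open and connected. We use the Šura-Bura theorem: a compact component of a locally compact Hausdorff space has a base of compact open neighbourhoods.

## 2. Propagation along time slices

The two lemmas in this section are standard in nature.

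**Lemma 5.** *Assume (Ch). Let $Lv=0$ in a box $J\times\omega$, and let $c\in J$. If one point of $\{c\}\times\omega$ lies outside $\operatorname{supp}v$, then all do.*

*Proof.* We use the following form of Holmgren's theorem [5, Theorem 8.6.8]. If $Y_1\subset Y_2$ are open and convex, and every characteristic hyperplane meeting $Y_2$ meets $Y_1$, then a solution on $Y_2$ that vanishes on $Y_1$ is zero.

Hence, if $J'\subset J$ is an open interval, $B'\subset B\subset\omega$ are balls, and $v=0$ on $J'\times B'$, then $v=0$ on $J'\times B$. A chain of balls completes the proof. ∎

**Lemma 6.** *Under (An), smooth solutions of $Lv=0$ are real analytic in $x$ for each fixed $t$.*

*Proof.* We use nested cutoffs, as in [5, §11.4]. Let $Q(\zeta)=P(-\zeta)$. For $0<\delta\le1$ put $\Lambda_\delta^2=\sum_{\alpha\ne0}\delta^{-2|\alpha|}|Q^{(\alpha)}|^2$. Then, with a constant independent of $\delta$,
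$$\delta|\xi|\,\Lambda_\delta\le C_1(|Q|+\Lambda_\delta)\quad\text{on }\mathbb R^d.\tag{1}$$
This is trivial if $\delta|\xi|$ is at most the constant in (An). Otherwise $\delta|\xi|\,\delta^{-|\alpha|}\le|\xi|^{|\alpha|}$ for $\alpha\neq 0$, and (An) applies.

Let $v$ be a smooth solution near a closed ball $\overline B_{2r}$, where $r\le1$. On concentric balls define
$$[v]_\rho^2=\sum_{\alpha\ne0}\delta^{-2|\alpha|}\|Q^{(\alpha)}(D)v\|_{L^2(B_\rho)}^2.$$
For $r+\delta\le\rho\le2r$, choose $\chi\in\mathscr D(B_\rho)$ equal to $1$ on $B_{\rho-\delta}$, with $|\partial^\beta\chi|\le C_\beta\delta^{-|\beta|}$. By (1), Plancherel's theorem, Leibniz's rule and $Q(D)v=0$,
$$\delta\,[D_{x_j}v]_{\rho-\delta}\le C_2\sum_\alpha\delta^{-|\alpha|}\|Q^{(\alpha)}(D)(\chi v)\|_{L^2}\le C_3[v]_\rho .$$

Take $\delta=r/k$ and iterate $k$ times. We have $[v]_{2r}\le C_v\delta^{-m}$, and some $Q^{(\alpha)}$ with $|\alpha|=m$ is a nonzero constant. Therefore
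$$\|D_x^\beta v\|_{L^2(B_r)}\le C_v'(C_3k/r)^k\qquad(|\beta|=k).$$
Apply this to the derivatives of $v$ of order at most $d$ and use Sobolev's inequality. This gives the same kind of bound in the supremum norm, and hence analyticity. ∎

A distribution $v$ is *$t$-smooth* if, on each box $J\times\omega$ in its domain, it is a $C^\infty$ function of $t$ with values in $\mathscr D'(\omega)$. If $P$ is monic, all solutions of $Lv=0$ are $t$-smooth [5, Theorem 4.4.8].

A $t$-smooth $v$ is *flat* on a relatively open subset of $H_c$ if $\partial_t^kv(c,\cdot)=0$ there for all $k\ge0$. For smooth $v$, this means that all derivatives vanish there.

## 3. Sufficiency

The usual duality proof of a Runge theorem shows that a certain potential $v$ is supported in $X_1$. Without P-convexity, its support may touch $\partial X_1$. This is the difficulty explained in [4, §5]. Like Diaz, we approximate $v$ by potentials with smaller support. We do so by cutting $v$ into pieces that can each be translated into $X_1$.

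**Proposition 7.** *Let $X$ be open and $F=\mathbb R^d\setminus X$. Let $v\in\mathscr E'(\mathbb R^d)$ satisfy $K:=\operatorname{supp}Lv\subset X$. Suppose that $v$ is $t$-smooth outside $K$ and that, for every $c$, it is flat on every component of $H_c\setminus K$ that meets $F$.*

*Then $\langle Lv,u\rangle=0$ for all $u\in\mathscr E_P(X)$. If $v$ is smooth, this holds for all $u\in\mathscr D'_P(X)$.*

*Proof.* Fix $u$. Call $w\in\mathscr E'(\mathbb R^d)$ *negligible* if $\operatorname{supp}Lw\subset X$ and $\langle Lw,u\rangle=0$. When $v$ is smooth, every $w$ used below is smooth, so the pairings are defined. If $\operatorname{supp}w\subset X$, then $w$ is negligible, since $\langle Lw,u\rangle=\langle w,P(D)u\rangle$.

*Step 1: localization.* Let $S=F\cap\operatorname{supp}v$, a compact set disjoint from $K$. Let $\pi(t,x)=t$. Write $S$ as a finite union of compact sets $S'$, each contained in a box $J\times\omega$ disjoint from $K$.

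By hypothesis, $v$ is flat on $\{c\}\times\omega$ for every $c\in\pi(S')$. If $\pi(S')$ contained an open interval $I$, then $v$ would vanish on the open set $I\times\omega$, which contains points of $S'\subset\operatorname{supp}v$. So each $\pi(S')$ is nowhere dense, and hence so is $\pi(S)$.

Each component of $S$ therefore lies in a single $H_c$, and so in a box disjoint from $K$. By the Šura-Bura theorem and compactness, $S$ is a finite *disjoint* union of compact sets $S_i$, each contained in a box $J_i\times\omega_i$ disjoint from $K$.

Choose $\chi_i\in\mathscr D(J_i\times\omega_i)$ equal to $1$ near $S_i$ and to $0$ near $S\setminus S_i$. Then $(1-\sum\chi_i)v$ is supported in $X$. It remains to show that each $w=\chi_iv$ is negligible. Note that
$$\operatorname{supp}Lw\subset\operatorname{supp}v\cap\operatorname{supp}d\chi_i\subset X.$$

*Step 2: cutting in time.* Choose a compact $B\subset\omega_i$ with $\operatorname{supp}\chi_i\subset J_i\times B$. The set
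$$T=\{c:(\{c\}\times B)\cap F\ne\emptyset\}\cup(\mathbb R\setminus J_i)$$
is closed, and $w$ is flat on the whole of $H_c$ for each $c\in T$.

For a component $I$ of $\mathbb R\setminus T$, put $w_I=\mathbf 1_I(t)w$. By flatness at the endpoints, $w_I$ is $t$-smooth, it is smooth if $w$ is, and $Lw_I=\mathbf 1_ILw$. In particular, all $Lw_I$ are supported in the fixed compact set $\operatorname{supp}Lw\subset X$.

We have $Lw=\sum_ILw_I$ in the sense of distributions. Indeed, for a test function $\phi$, the function $t\mapsto\langle Lw(t,\cdot),\phi(t,\cdot)\rangle$ is continuous and vanishes on $T$.

If $w$ is smooth, the sum converges in $\mathscr D(X)$. This is because each derivative of $Lw$ is uniformly continuous and vanishes for $t\in T$, while only finitely many $I$ exceed any given positive length.

In either case, it suffices to show that each $w_I$ is negligible.

*Step 3: translation.* Let $I=(a,b)$, and note that $I\times B\subset X$. Choose a smooth $\theta(t)$ equal to $1$ near $(-\infty,a]$ and to $0$ near $[b,\infty)$. Put $w_+=\theta w_I$. Then
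$$Lw_+=\theta Lw_I+[L,\theta]w_I$$
has compact support in $X$, because the last term is supported in $\operatorname{supp}\theta'\times B$.

For small $s>0$, the translate $w_+(t-s,x)$ is supported in $I\times B$, so it is negligible. As $s\downarrow0$, the translates of $Lw_+$ converge to $Lw_+$, with supports in a fixed compact subset of $X$. The convergence holds in $\mathscr D(X)$ if $w$ is smooth. Hence $w_+$ is negligible.

Translating in the opposite direction shows that $(1-\theta)w_I$ is negligible. ∎

**Proof of Theorem 1.** Let $\mu$ annihilate the proposed approximants. Here $\mu\in\mathscr D(X_1)$ for the $\mathscr D'$ statements, and $\mu\in\mathscr E'(X_1)$ for the $\mathscr E$ statements. By Hahn–Banach, we must show that $\mu$ annihilates all solutions on $X_1$ of the corresponding class.

A compactly supported distribution that annihilates $\mathscr E_P(\mathbb R^d)$ has the form $Lv$ with $v\in\mathscr E'(\mathbb R^d)$ [5, Theorem 7.3.2 and Lemma 7.3.7]. So $\mu=Lv$. Necessarily $v=E(-\,\cdot)*\mu$, so $v$ is unique, and it is smooth if $\mu$ is. Put $K=\operatorname{supp}\mu$. In every case of (a), $v$ is smooth outside $K$. In every case of (b), it is $t$-smooth outside $K$.

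Let $\Omega$ be a component of $H_c\setminus K$ that meets $F_1$. It contains a component of $F_1\cap H_c$. By (S), that component is unbounded or meets $F_2$. Hence
$$\Omega\text{ contains a point }y\in F_2\cup(\mathbb R^d\setminus\operatorname{supp}v).\tag{2}$$

(a) For $y\in F_2$ we have
$$(-1)^{|\alpha|}\partial^\alpha v(y)=\langle\mu,\partial^\alpha E(\cdot-y)\rangle=0.$$
So all derivatives of $v$ vanish at the point $y$ in (2). By Lemma 6, each $\partial_t^kv(c,\cdot)$ is analytic on $\Omega$, and therefore vanishes there. Proposition 7 with $X=X_1$ completes the proof.

(b) For $\phi\in\mathscr D(\operatorname{int}F_2)$ we have $E*\phi\in\mathscr E_P(X_2)$. Thus $\langle v,\phi\rangle=\langle\mu,E*\phi\rangle=0$. Since $X_2$ is regular, the point $y$ in (2) is a limit of points $(t_j,x_j)\notin\operatorname{supp}v$.

Given $y'\in\Omega$, choose a box $J\times\omega$ disjoint from $K$ that contains $y$ and $y'$. By Lemma 5, $v$ is flat on $\{t_j\}\times\omega$ for large $j$. By $t$-smoothness, it is flat on $\{c\}\times\omega$. So $v$ is flat on $\Omega$, and Proposition 7 applies.

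(c) As $P(D)$ is surjective on $C^\infty(X_2)$, the open mapping theorem shows that $\mu$ factors continuously through $P(D)$. That is, $v\in\mathscr E'(X_2)$. By (2) and Lemma 5, every $\Omega$ as above misses $\operatorname{supp}v$. Thus $\operatorname{supp}v\subset X_1$, and $\mu=Lv$ annihilates all solutions on $X_1$. ∎

## 4. Solutions supported in a slab

The constructions in [1, 8] solve a Cauchy problem in the direction $w$ of (Deg). In general there is no such direction. We instead find a subset of the complex zero set of $P$ on which $|\xi|$ grows sublinearly in $|\tau|$ and on which a maximum principle holds. Hahn–Banach then gives the coefficients of a series like Tychonoff's for the heat equation.

Replace $P$ by an irreducible factor of the polynomial $Q$ in (Fac). We may thus assume that **$P$ is irreducible and every irreducible factor of $P_m$ vanishes at $N$.**

In this section $B_r$ is the open ball of radius $r$ about $0$ in $\mathbb C^d$. For $\varepsilon>0$ put
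$$P^\varepsilon(\zeta)=\varepsilon^mP(\zeta/\varepsilon),\qquad V_\varepsilon=\{P^\varepsilon=0\},\qquad V_0=\{P_m=0\},$$
with zero sets taken in $\mathbb C^d$. Then $P^\varepsilon\to P_m$ locally uniformly as $\varepsilon\to0$. After a dilation, it suffices to prove Theorem 2 for a single $P^\varepsilon$.

The next lemma is in the spirit of Hartogs' continuity principle and the Sibony–Wong inequality. Suprema over the empty set are $0$.

**Lemma 8.** *Let $G\subset\mathbb C^d$ be an open set containing $N$ and invariant under multiplication by $\mathbb C\setminus\{0\}$. Put $A=G\cup B_1$. There are $M\ge2$ and $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and every polynomial $g$,*
$$\sup_{V_\varepsilon\cap\overline B_2}|g|\le\sup_{V_\varepsilon\cap A\cap B_M}|g|.$$

*Proof.* Call a point of $\mathbb C^d$ *good* if there are a neighbourhood $O$ of it and constants $M,\varepsilon_0$ such that
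$$\sup_{V_\varepsilon\cap O}|g|\le\sup_{V_\varepsilon\cap A\cap B_M}|g|\quad\text{for all polynomials }g\text{ and }0<\varepsilon<\varepsilon_0.\tag{3}$$
A compact set of good points has a neighbourhood satisfying (3). So it suffices to prove that every point is good. Points of $A$ are good. Points outside $V_0$ are good, because a small neighbourhood misses $V_\varepsilon$ for small $\varepsilon$.

*Step 1: a continuity principle.* Let $U\subset\mathbb C^2$ be a bounded open neighbourhood of $0$, and let $\Phi$ be a holomorphic map into $\mathbb C^d$ defined near $\overline U$. We claim that if all points of $\Phi(\partial U)$ are good, then so is $\Phi(0)$.

Take a neighbourhood $O$ of $\Phi(\partial U)$ satisfying (3). For small $w\in\mathbb C^d$ we have $\Phi(\partial U)+w\subset O$. Suppose $\Phi(0)+w\in V_\varepsilon$. The zero set of $P^\varepsilon(\Phi+w)$ in $U$ contains $0$, and it has no isolated points because $U\subset\mathbb C^2$. The maximum principle on this analytic set gives
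$$|g(\Phi(0)+w)|\le\sup_{V_\varepsilon\cap O}|g|.$$
This proves the claim.

*Step 2: regular points.* Let $Y$ be the manifold of regular points of the analytic set $V_0$. Let $Y'$ be the interior in $Y$ of
$$\{\zeta\in Y:\text{all points of }\mathbb C\zeta\text{ are good}\}.$$
It contains $Y\cap G$. Each connected component of $Y$ is dense in an irreducible component of $V_0$, and the latter contains $N$. So $Y'$ meets every component of $Y$. We show that $Y'$ is closed in $Y$, which gives $Y'=Y$.

Let $\zeta_1\in Y\cap\overline{Y'}$. Choose a holomorphic parametrization $\varphi:\{y\in\mathbb C^{d-1}:|y|<4\}\to Y$ of a small neighbourhood of $\zeta_1=\varphi(0)$, and a short transversal vector $\nu$, such that
$$\varphi(y)+s\nu\notin V_0\qquad(|y|<4,\ 0<|s|\le1).$$
Pick $y_1$ with $|y_1|<1$ and $\varphi(y_1)\in Y'$. Fix $y$ with $|y|<1$ and $c\in\mathbb C\setminus\{0\}$. For $|z|\le1$ put $f(z)=\varphi(y+z(y_1-y))$. Then $f(z)\in Y'$ on an open arc $I$ of the unit circle containing $1$.

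For $0<\rho<1$ and $|z|=1$,
$$\operatorname{Re}\frac{\rho z}{1-\rho z}=\frac12\Big(\frac{1-\rho^2}{|1-\rho z|^2}-1\Big).$$
For $\rho$ near $1$ this is at most $-1/4$ outside $I$. Put $k(z)=\lambda\rho z/(1-\rho z)$, with $\lambda>0$ so large that $ce^{k(z)}f(z)\in B_1$ on the unit circle outside $I$.

Consider $\Phi(z,s)=ce^{k(z)}(f(z)+s\nu)$ on the closed unit bidisc. At boundary points with $s\ne0$, its value lies outside the cone $V_0$. At boundary points with $s=0$, its value lies in $\mathbb CY'$ or in $B_1$. By Step 1, $\Phi(0,0)=c\varphi(y)$ is good. As $c$ and $y$ were arbitrary, $\zeta_1\in Y'$.

*Step 3: singular points.* All points outside the singular set $\Sigma$ of $V_0$ are now known to be good. Since $\dim\Sigma\le d-2$, each $\zeta\in\Sigma$ is isolated in the intersection of $\Sigma$ with a suitable complex affine 2-plane. Apply Step 1 to a small ball about $\zeta$ in that plane. ∎

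**Lemma 9.** *There are $\varepsilon>0$, $\kappa\in(0,1)$, constants $C,M\ge 2$ and a closed set $W\subset V_\varepsilon$ with the following properties. For $r>M$, the set $W_r=W\cap\{|\tau|\le r\}$ is compact, and:*

1. *$W_r$ contains a point with $\tau=0$;*
2. *$|\xi|\le Cr^\kappa$ on $W_r$;*
3. *$\max_{W_r}|\tau g|=r\max_{W_r}|g|$ for every polynomial $g$.*

*Proof.* Choose unitary coordinates $\xi=(\eta,\sigma)\in\mathbb C^{n-1}\times\mathbb C$ in which $p(\sigma)=P_m(1,0,\sigma)$ is not identically zero. For $n=1$, omit $\eta$. Let $q\ge1$ be the order of the zero of $p$ at $0$. Fix $b\in(0,1]$ and $c>0$ with $|p(\sigma)|\ge c|\sigma|^q$ for $|\sigma|\le b$.

For $|\tau|\ge1$, $|\eta|,|\sigma|\le|\tau|$ and $\varepsilon\le1$,
$$|\tau^{-m}P^\varepsilon(\tau,\eta,\sigma)-p(\sigma/\tau)|\le C_0\frac{|\eta|+\varepsilon}{|\tau|}.$$
Fix $a\in(0,1]$ with $2C_0a<cb^q$. Rouché's theorem gives the following.

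**(R)** If $\varepsilon\le a$, $|\tau|\ge1$ and $|\eta|\le a|\tau|$, then $P^\varepsilon(\tau,\eta,\cdot)$ has $q$ zeros in $|\sigma|<b|\tau|$ and none on $|\sigma|=b|\tau|$. These zeros satisfy $c|\sigma/\tau|^q\le C_0(|\eta|+\varepsilon)/|\tau|$.

Apply Lemma 8 to $G=\{|\eta|<a|\tau|/2,\ |\sigma|<b|\tau|\}$, obtaining $M$ and $\varepsilon_0$. Since $\tau$ does not vanish at $N$, it is not a factor of $P_m$. Hence $P(0,\cdot)$ is nonconstant and has a zero. We can therefore fix $\varepsilon<\min(a,\varepsilon_0)$ such that $V_\varepsilon\cap B_2$ contains a point with $\tau=0$.

Choose $\gamma\in(0,1)$ with $M^{1-\gamma}\le2$, and put
$$\Gamma=\{|\tau|\ge1,\ |\eta|\le a|\tau|^\gamma,\ |\sigma|\le b|\tau|\},\qquad W=V_\varepsilon\cap(\overline B_2\cup\Gamma).$$
Property 1 holds by construction. Property 2 follows from (R), with $\kappa=1-(1-\gamma)/q$. Moreover, since $a,b\le1$ and $M^{1-\gamma}\le2$,
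$$\Gamma\cap\{|\tau|=1\}\subset B_2,\qquad \overline{A\cap B_M}\subset B_2\cup\Gamma.\tag{4}$$

For property 3, it suffices to show that every polynomial $g$ attains its maximum modulus over $W_r$ at a point with $|\tau|=r$. By (R), $W_r$ has points with $|\tau|=r$, so we may assume that $g$ is nonconstant on $V_\varepsilon$.

Let $Z$ be the compact set of maximum points. As $V_\varepsilon$ is irreducible, $|g|$ has no local maximum on it, so $Z\cap B_2=\emptyset$. If $Z$ meets $\overline B_2$, then Lemma 8 and (4) show that it meets $B_2\cup\Gamma$. So in every case $Z\cap\Gamma\ne\emptyset$.

Choose $(\tau_0,\eta_0,\sigma_0)\in Z\cap\Gamma$ with $|\tau_0|$ maximal. By (4), $|\tau_0|>1$. Suppose $|\tau_0|<r$. Take an irreducible branch through this point of the local analytic curve
$$\eta=\eta_0(\tau/\tau_0)^\gamma,\qquad P^\varepsilon(\tau,\eta,\sigma)=0.$$
By (R), a small piece of this branch lies in $W_r\cap\Gamma$, and $\tau$ is nonconstant on it. By the maximum principle, $g$ is constant on it. The piece therefore contains points of $Z\cap\Gamma$ with $|\tau|>|\tau_0|$, a contradiction. ∎

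**Proof of Theorem 2.** Fix $1<s<s'<1/\kappa$, and put $r_j=2M(j+1)^{s'}$. We construct complex measures $\nu_j$ on $W_{r_j}$, $j\ge0$, such that, with $\nu_{-1}=0$,
$$\int\tau g\,d\nu_j=\int g\,d\nu_{j-1}\quad\text{for all polynomials }g,\qquad\|\nu_j\|\le (j!)^{-s'}.\tag{5}$$

Let $\nu_0$ be the unit mass at a point of $W$ with $\tau=0$. Given $\nu_{j-1}$, consider the functional $\tau g\mapsto\int g\,d\nu_{j-1}$ on a subspace of $C(W_{r_j})$. By property 3, it is well defined and has norm at most $\|\nu_{j-1}\|/r_j$. The Hahn–Banach and Riesz theorems give $\nu_j$. By Taylor expansion, the identity in (5) extends to entire functions $g$.

Since $s>1$, there is $f\in\mathscr D(-\delta,\delta)$ with $\int f=1$ and $|f^{(j)}|\le C^{j+1}(j!)^s$ [5, Theorem 1.4.2]. Define
$$h(t,x)=\sum_{j\ge0}D_t^jf(t)\int e^{ix\cdot\xi}\,d\nu_j(\tau,\xi).$$
On $W_{r_j}$ we have $|\xi|\le C(j+1)$, because $s'\kappa<1$. Hence, on a compact set, any fixed derivative of the $j$-th term is bounded by $C_1^{j+1}(j!)^{s-s'}$. The series converges in $C^\infty(\mathbb R^d)$, and $h$ is supported in $\{|t|\le\delta\}$.

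For every polynomial $R$,
$$R(D)h=\sum_{j\ge0}D_t^jf(t)\int R(\tau,\xi)e^{ix\cdot\xi}\,d\nu_j.$$
This follows by induction on monomials. Applying $D_{x_k}$ multiplies the integrand by $\xi_k$. Applying $D_t$ shifts the index, which by (5) multiplies the integrand by $\tau$.

The measures are carried by $V_\varepsilon$, so $P^\varepsilon(D)h=0$. Finally, $\int h(t,0)\,dt=\int f=1$, so $h\ne0$. ∎

## 5. Proof of Theorem 3

**(a)** With Theorem 2 available, we follow the cutoff argument of [8]. Suppose $F_1\cap H_c$ has a compact component contained in $X_2$, and let $y$ be a point of it. By the Šura-Bura theorem, $y$ lies in a compact, relatively open subset $\{c\}\times C$ of $F_1\cap H_c$ that is contained in $X_2$.

Choose $\psi\in\mathscr D(\mathbb R^n)$ equal to $1$ near $C$ and supported sufficiently close to $C$. For small $\delta>0$ and $I=[c-\delta,c+\delta]$,
$$I\times\operatorname{supp}\psi\subset X_2,\qquad I\times\operatorname{supp}d\psi\subset X_1.$$
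Theorem 2 and a translation give a smooth solution of $Lh=0$, supported in $I\times\mathbb R^n$, with $h(y)\ne0$. Then $v=\psi h\in\mathscr D(X_2)$, and $\mu=Lv\in\mathscr D(X_1)$ annihilates $\mathscr D'_P(X_2)$.

However, $E(\cdot-y)\in\mathscr D'_P(X_1)$ and $\langle\mu,E(\cdot-y)\rangle=v(y)\ne0$. So the pair is not $\mathscr D'$-Runge. In each of the three listed cases, $\mu$ also fails to annihilate $\mathscr E_P(X_1)$:

- If $P$ is hypoelliptic, then $E(\cdot-y)$ is smooth on $X_1$.
- If $X_1$ is regular, there is $\phi\in\mathscr D(\operatorname{int}F_1)$ with $\int v\phi\ne0$. Use the solution $E*\phi$.
- If $X_1$ is P-convex and $\mu$ annihilated $\mathscr E_P(X_1)$, then $v\in\mathscr E'(X_1)$, as in the proof of Theorem 1(c). This contradicts $v(y)\ne0$.

**(b)** As in Section 3, it suffices to show that if $v\in\mathscr E'(\mathbb R^2)$ and $Lv=0$ near $\{x=0\}$, then $v=0$ near that line. We use an argument going back to John [6].

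By mollifying and removing one factor of $L$ at a time, we reduce to the following claim. *Let $Q$ be an irreducible factor of $P(-\,\cdot)$. If $v$ is smooth on $\{|x|<2\delta\}$, has bounded support, and satisfies $Q(D)v=0$, then $v=0$.*

Let $k=\deg Q$. By (Ch), $Q(\tau,\cdot)$ has degree $k$ with constant leading coefficient, and its roots satisfy $\xi_j(\tau)=O(1+|\tau|)$. Since (Fac) fails, the principal part of $Q$ has a factor $\tau-\lambda\xi$. By (Ch), $\lambda\notin\mathbb R$. So for large real $|\tau|$, some root satisfies $|\operatorname{Im}\xi_j(\tau)|\ge c|\tau|$.

Let $\hat v(\tau,x)$ be the Fourier–Laplace transform of $v$ in $t$. Put
$$R_{\tau,\xi}(z)=\frac{Q(\tau,z)-Q(\tau,\xi)}{z-\xi},\qquad a(\tau,\xi)=\big(R_{\tau,\xi}(D_x)\hat v\big)(\tau,0).$$
If $Q(\tau,\xi)=0$, the equation gives $R_{\tau,\xi}(D_x)\hat v=a(\tau,\xi)e^{ix\xi}$. Taking $x=\pm\delta$, we obtain $|a(\tau,\xi)|\le Ce^{-\delta|\operatorname{Im}\xi|}$ at such zeros with $\tau$ real.

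The symmetric product $\prod_ja(\tau,\xi_j(\tau))$ is therefore an entire function of exponential type that decays exponentially on $\mathbb R$. Its inverse Fourier transform is real analytic and compactly supported, so the product is zero.

Thus $a$ has uncountably many zeros on the irreducible curve $Q=0$, and so vanishes on all of it. For all but finitely many $\tau$ the roots are simple, and the polynomials $R_{\tau,\xi_j(\tau)}$ span the polynomials of degree less than $k$. For these $\tau$, the Cauchy data of $\hat v(\tau,\cdot)$ at $x=0$ vanish. Hence $v=0$. ∎

Part (b) applies, for example, to the irreducible polynomial $(\tau^2+\xi^2)\xi+1$.

## 6. Sharpness of Theorem 1

**Example 10: neither (An) in (a) nor regularity in (b) can be omitted.** Let $P(D)=i\partial_t+\Delta$, and take
$$F_2=\{0\},\qquad F_1=\{0\}\times\{|x|\le2\}.$$
Condition (S) holds. For $n=1$ this is, up to scaling, the pair of Gauthier and Tarkhanov. By Corollary 4 it is a Runge pair for the heat operator. We show that it is Runge in neither sense for the Schrödinger operator.

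Take a real nonzero $\phi\in\mathscr D(\{1<|x|<2\})$ and put $v=e^{-it\Delta}\phi$, so that $Lv=0$. Let $\chi\in\mathscr D(\mathbb R^d)$ equal $1$ near $F_1$. Then $\mu=L(\chi v)\in\mathscr D(X_1)$.

Choose $\chi_0\in\mathscr D(\mathbb R\times\{|x|<1\})$ equal to $1$ near the origin. Then $(\chi-\chi_0)v\in\mathscr D(X_2)$, and $\chi_0v$ is flat on $H_0$. Proposition 7, applied to $\chi_0v$ and $X_2$, shows that $\mu$ annihilates $\mathscr D'_P(X_2)$.

On the other hand, $u=\mathbf 1_{t>0}\,e^{it\Delta}\phi$ belongs to $\mathscr E_P(X_1)$, since $e^{it\Delta}\phi$ is flat on $H_0\setminus F_1$. As $P(D)u=i\,\delta(t)\otimes\phi$, we get $\langle\mu,u\rangle=i\int\phi^2\ne0$.

**Example 11: the smooth statements need their extra hypotheses.** Let $P(D)=\partial_x$ on $\mathbb R^2$. It satisfies (Ch) and (An), but is neither hypoelliptic nor monic. Take
$$F_2=\big((-\infty,0]\times[0,1]\big)\cup\big([0,\infty)\times[2,3]\big),\qquad F_1=\mathbb R\times[0,3].$$
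Both open sets are regular and (S) holds, so the pair is $\mathscr D'$-Runge.

Every $u\in\mathscr E_P(X_2)$ satisfies $u(t,-1)=u(t,\frac32)$ for $t>0$, and $u(t,\frac32)=u(t,4)$ for $t<0$. By continuity, $u(0,-1)=u(0,4)$. So the solution on $X_1$ equal to $0$ for $x<0$ and to $1$ for $x>3$ cannot be approximated, and the pair is not $\mathscr E$-Runge.

We do not know whether, for $d\ge3$, condition (Fac) is necessary for the conclusion of Theorem 2.
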